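\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\mt}{\mathfrak{mt}}
\newcommand{\lkrv}{\mathfrak{lkrv}}
\newcommand{\lkrvd}{\mathfrak{lkrvd}}
\newcommand{\ARI}{\mathrm{ARI}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\arit}{\mathrm{arit}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\alal}{\underline{\mathrm{al}}/\underline{\mathrm{al}}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pp}{\mathrm{push}/\mathrm{pusnu}}
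\newcommand{\swap}{\mathrm{swap}}
\newcommand{\pol}{\mathrm{fin,pol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fil}{\mathrm{Fil}^2_{\mathcal D}}
\newcommand{\bb}{{\bullet\bullet}}

\title[Kashiwara-Vergne and dihedral Lie algebras via a quiver]
{Kashiwara-Vergne and dihedral bigraded\\ Lie algebras via a bipartite quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B05 (Primary), 11M32, 16G20, 17B40 (Secondary)}
\keywords{Kashiwara-Vergne Lie algebra, dihedral Lie algebra, moulds, path algebra}

\begin{document}

\begin{abstract}
Furusho and Komiyama embedded the depth $>1$ part of Goncharov's dihedral Lie
algebra of a finite abelian group into a bigraded Kashiwara-Vergne Lie algebra.
We give a short, self-contained proof of their theorem. A mould and its dual
define two derivations of one path algebra, and these are opposite exactly when
the mould is push-invariant. This observation replaces the calculus of flexions.
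\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

To a finite abelian group $\Gamma$, Goncharov \cite{G} attached the dihedral Lie
algebra $D(\Gamma)_\bb$, which is bigraded by weight and depth. It is cut out by
the depth-graded double shuffle and distribution relations. Omitting the
distribution relations gives a larger space $\DD(\Gamma)_\bb$.

The Kashiwara-Vergne Lie algebra of Alekseev and Torossian \cite{AT} consists of
special derivations subject to a divergence condition. Raphael and Schneps
\cite{RS} defined a depth-graded version and showed that it contains the
linearized double shuffle Lie algebra, which Maassarani \cite{M} identified with
the dihedral Lie algebra of the trivial group. Furusho and Komiyama then
introduced $\lkrv(\Gamma)_\bb$ and its subspace $\lkrvd(\Gamma)_\bb$ for every
$\Gamma$, and proved the following theorem. The symbol $\Fil$ denotes the part of
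depth at least two; the other notation is recalled in the text.

\begin{thm}[{\cite[Theorems 2.22, 2.23, 3.13 and Corollaries 3.14, 3.15]{FK}}]
\label{thm:main}
Let $\Gamma$ be a finite abelian group.
\begin{enumerate}
\item[(a)] The spaces $\lkrvd(\Gamma)_\bb\subset\lkrv(\Gamma)_\bb$ are bigraded
Lie algebras under the Ihara bracket, and
$\lkrv(\Gamma)_\bb\simeq\ARI(\Gamma)_{\pp}\cap\ARI(\Gamma)^{\pol}_{\al}$.
\item[(b)] The spaces $\Fil D(\Gamma)_\bb\subset\Fil\DD(\Gamma)_\bb$ are closed
under Goncharov's bracket, and there are embeddings of bigraded Lie algebras
\[
\Fil\DD(\Gamma)_\bb\hookrightarrow\lkrv(\Gamma)_\bb,\qquad
\Fil D(\Gamma)_\bb\hookrightarrow\lkrvd(\Gamma)_\bb .
\]
\item[(c)] For moulds with values in rational functions,
$\Fil\ARI(\Gamma)_{\alal}\subset\ARI(\Gamma)_{\pp}$ is an inclusion of Lie
algebras under the $\ari$-bracket.
\end{enumerate}
\end{thm}

Most of the work in \cite{FK} concerns Ecalle's $\ari$-bracket \cite{Ec}. The
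Jacobi identity and the stability of alternality, push-invariance and
pus-neutrality are each established by a separate calculation with flexions. The
compatibility of $\ari$ with $\swap$ is taken from \cite{Sch15}, and the
comparison with the dihedral bracket goes through \cite[Theorem 5.2]{G}. Our aim
is to obtain all of these from one construction. The proof runs as follows.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We let a mould $M$ act by a derivation $\partial_M$ on the path algebra of
a complete bipartite quiver, so that $\ari$ becomes the commutator
(Lemma \ref{lem:comm}). Exchanging the two kinds of vertices gives a second
derivation $\partial_{M^\vee}$, where $M^\vee$ is a relabelling of $\swap(M)$.
Proposition \ref{prop:key} says that
\[
M\text{ is push-invariant}\iff\partial_M=-\partial_{M^\vee}.
\]
The properties of $\ari$ listed above follow in a few lines
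(Theorem \ref{thm:Lie}).
\item The free Lie algebra sits in the same path algebra. There the two
equations of $\lkrv(\Gamma)_\bb$ are read off from coefficients of paths
(Theorem \ref{thm:lkrv}).
\item Goncharov's bracket, a sum over the diagonals of a polygon, is the Leibniz
rule for $\partial_M$ (Proposition \ref{prop:diag}).
\item The first Kashiwara-Vergne equation for a dihedral element is its cyclic
symmetry (Proposition \ref{prop:cyc}). The second then holds because a Lie
element of length at least two is a sum of commutators
(Theorem \ref{thm:incl}).
\end{enumerate}
Appendix \ref{app} passes to rational functions. The only result that we quote
is Ree's description of Lie polynomials by shuffles. The filtered space
$\mathfrak{krv}(\Gamma)_\bullet$, also studied in \cite{FK}, plays no part in
Theorem \ref{thm:main} and is not discussed.

The statements proved here are known; what we add is the method of (i) and its
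use in (ii) and (iii). The polygons are Goncharov's, and the dictionary between
Lie polynomials and moulds is that of \cite{Sch12,Sch15}.
Proposition \ref{prop:cyc} is \cite[Theorem 4.1]{G}, and its proof condenses the
known argument by two reflections and one shuffle (cf.\ \cite{IKZ,Sch15,FK}).
Our derivations are modelled on those attached to necklace Lie algebras
\cite{BLB,Gi}, and the exchange of the two kinds of vertices on Harnad's duality
\cite{H}. We do not know of an earlier use of these ideas for moulds.

For trivial $\Gamma$, Burmester and Yaddaden \cite{BY} recently reproved that
the linearized double shuffle space is a Lie algebra, by describing it as a
stabilizer. There are also several recent proofs of the embedding before taking
the depth-graded quotient \cite{EF,Sch25,K,Ren}. That embedding concerns trivial
$\Gamma$, and reaches only those solutions of the depth-graded equations which
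lift.

\section{Preparation on moulds and paths}\label{sec:prep}

Four elementary facts on Lie series are collected in \S\ref{ss:series}, and
moulds are defined in \S\ref{ss:moulds}. In \S\ref{ss:paths} we realize moulds
as derivations and deduce the properties of the $\ari$-bracket. Throughout, $k$
is a field of characteristic zero.

\subsection{Alternality and pus-neutrality}\label{ss:series}

A \emph{series} over an alphabet, possibly infinite, is an arbitrary formal
$k$-linear combination $M=\sum_w M(w)\,w$ of words. Infinite sums of series are
allowed when each word occurs in only finitely many terms. A linear map is
\emph{continuous} if it commutes with such sums. A map prescribed on words
extends continuously as soon as each word occurs in only finitely many of the
prescribed images.

\begin{defn}
Let $M$ be a series without constant term. It is \emph{alternal} if, for all
nonempty words $\alpha$ and $\beta$, the sum of $M(w)$ over the shuffles $w$ of
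$\alpha$ and $\beta$, counted with multiplicity, is zero. It is
\emph{pus-neutral} if $\sum_{i=1}^m M(a_{i+1}\cdots a_ma_1\cdots a_i)=0$ for all
$m\geqslant1$ and all letters $a_1,\dots,a_m$.
\end{defn}

Both conditions are stable under infinite sums. Both can be tested on the
polynomials obtained by grouping words with the same multiset of letters. By
Ree's theorem (\cite{Ree}, \cite[Theorem 3.1]{Reu}), \emph{a polynomial without
constant term is alternal if and only if it is a Lie polynomial}. If $c$ rotates
words of length $m$ by one letter, then $c^m=1$, so the kernel of
$1+c+\dots+c^{m-1}$ is the image of $1-c$. This is the span of the commutators
of words, in length $m$. Hence the alternal series are the possibly infinite
linear combinations of Lie monomials, and the pus-neutral series are those of
commutators of words.

\begin{lem}\label{lem:series}
\begin{enumerate}
\item Alternal series and pus-neutral series are each closed under commutators.
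A continuous derivation preserves pus-neutrality. It preserves alternality if it
sends every letter to an alternal series.
\item If $M$ is alternal, then $M(a_1\cdots a_m)=(-1)^{m-1}M(a_m\cdots a_1)$.
\item An alternal series without terms of length one is pus-neutral.
\item For each letter $a$, let $L_a$ and $L'_a$ be alternal series without terms
of length one. If $\sum_aL_a\,a=\sum_aa\,L'_a$, then $L_a=L'_a$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the above descriptions. A commutator of Lie monomials is a Lie monomial,
and a commutator of any two series is pus-neutral. The rest of (1) follows from
$D[A,B]=[DA,B]+[A,DB]$, by induction on the length in the case of Lie monomials.
Claim (2) holds for Lie monomials by induction, and (3) holds because a Lie
monomial of length at least two is a commutator.

For (4), fix a letter $b$ and take the continuous derivation sending $b$ to $1$
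and the other letters to $0$ (a device also used in \cite{R,BY}). As scalars are
central, it kills all Lie monomials of length at least two. So it sends the two
sides of the equation to $L_b$ and $L'_b$.
\end{proof}

\subsection{Moulds and their duals}\label{ss:moulds}

Let $T$ and $\Gamma$ be arbitrary abelian groups, regarded as disjoint sets. We
write $T$ additively and $\Gamma$ multiplicatively. A \emph{mould} is a series
without constant term in the letters $\binom ug$ with $u\in T$ and $g\in\Gamma$.
The length of a word is called its \emph{depth}, and the space of moulds is
denoted by $\M=\M(T,\Gamma)$. Exchanging the roles of the two groups gives
$\M(\Gamma,T)$, to which everything below applies as well.

For $M\in\M$, let $gM$ be obtained by multiplying all lower entries by $g$. Let
$M_u$ be the part of $M$ made of the words whose upper entries add up to $u$.
Put $y_g=\sum_u\binom ug$.

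\begin{defn}
Let $D_M$ be the continuous derivation with $D_M\binom ug=[y_g,gM]_u$. The
\emph{$\ari$-bracket} is
\[
\ari(M,N)=D_MN-D_NM+[M,N].
\]
\end{defn}

The derivation $D_M$ commutes with the action of $\Gamma$, as one sees on
letters. Its coefficients are the finite sums
\begin{equation}\label{eq:flex}
(D_MN)(w)=\sum_{w=\alpha a\beta\gamma}N(\alpha a^\beta\gamma)\,(g_aM)(\beta)
-\sum_{w=\alpha\beta a\gamma}N(\alpha a^\beta\gamma)\,(g_aM)(\beta).
\end{equation}
Here $a$ is a letter with lower entry $g_a$, and $a^\beta$ is obtained by adding
the upper entries of $\beta$ to that of $a$. Thus $D_M=-\arit(M)$ in the notation
of \cite[\S1.2]{FK}, and $\ari$ is the usual bracket.

Now consider alternating sequences, with $m\geqslant1$, $t_i\in T$ and
$g_i\in\Gamma$:
\begin{equation}\label{eq:W}
W=(t_0,g_1,t_1,\dots,g_m,t_m,g_{m+1}),\qquad
\rho W=(t_1,g_2,\dots,t_m,g_{m+1},t_0,g_1).
\end{equation}
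Suppose that a function of $W$ is unchanged by a common translation of the
$t_i$, and by a common multiplication of the $g_i$. It can then be read as an
element of either $\M(T,\Gamma)$ or $\M(\Gamma,T)$.

\begin{defn}
For $M\in\M(T,\Gamma)$, define the function $Z_M$ and the \emph{dual}
$M^\vee\in\M(\Gamma,T)$ by
\begin{equation}\label{eq:Z}
Z_M(W)=M\binom{t_1-t_0,\ \dots,\ t_m-t_{m-1}}{g_1/g_{m+1},\ \dots,\ g_m/g_{m+1}}
=M^\vee\binom{g_2/g_1,\ \dots,\ g_{m+1}/g_m}{t_1-t_0,\ \dots,\ t_m-t_0}.
\end{equation}
We call $M$ \emph{push-invariant} if $Z_M(\rho W)=Z_M(W)$ for all $W$. Let $M^-$
be obtained from $M$ by replacing each letter $\binom ug$ by $\binom{-u}{g^{-1}}$.
We use three subspaces of $\M$:
\begin{itemize}
\item $\M_{\al}$: $M$ is alternal;
\item $\M_{\pp}$: $M$ is push-invariant and $M^\vee$ is pus-neutral;
\item $\M_{\alal}$: $M$ and $M^\vee$ are alternal, and $M=M^-$ in depth one.
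\end{itemize}
\end{defn}

The map $M\mapsto M^\vee$ is a linear bijection preserving depth. In depth one,
the condition $M=M^-$ is the same as push-invariance.

\begin{rem}\label{rem:swap}
The operators $\push$ and $\swap$ of \cite[\S1]{FK} are given by
\[
Z_{\push(M)}(\rho W)=Z_M(W),\qquad
\swap(M)\binom{g_1,\dots,g_m}{v_1,\dots,v_m}
=M^\vee\binom{g_m^{-1},\dots,g_1^{-1}}{v_m,\dots,v_1}.
\]
Reversing words and renaming letters affect neither alternality nor
pus-neutrality. So our three subspaces are defined by the same conditions as in
\cite{FK}.
\end{rem}

\subsection{Moulds as derivations of a path algebra}\label{ss:paths}

Take the quiver with vertex set $T\sqcup\Gamma$ and with arrows $(t,g)$ and
$(g,t)$ for all $t\in T$ and $g\in\Gamma$. A path is an alternating sequence of
vertices, and $e_c$ denotes the trivial path at $c$. Let $\PP$ be the algebra of
arbitrary formal $k$-linear combinations of paths. The product of two paths is
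their concatenation if the first ends where the second begins, and is zero
otherwise. Infinite sums and continuity are understood as for words. For a
vertex $c$, let $p_c$ be the sum of the arrows ending at $c$, and $q_c$ the sum
of the arrows starting at $c$.

We regard $\M(T,\Gamma)$ and $\M(\Gamma,T)$ as non-unital subalgebras of $\PP$ by
\[
\binom ug=\sum_{t\in T}(t,\,g,\,t+u),\qquad
\binom ht=\sum_{g\in\Gamma}(g,\,t,\,gh).
\]
So the coefficient of $(t_0,g_1,\dots,g_m,t_m)$ in $M\in\M$ is
$M\binom{t_1-t_0,\dots,t_m-t_{m-1}}{g_1,\ \dots,\ g_m}$. Moreover $y_g=p_gq_g$
and $M_u=\sum_te_tMe_{t+u}$.

\begin{defn}
For $M\in\M(T,\Gamma)$, let $\partial_M$ be the continuous derivation of $\PP$
that kills every $e_c$ and satisfies
\[
\partial_Mp_g=-(gM)\,p_g,\qquad \partial_Mq_g=q_g\,(gM)\qquad(g\in\Gamma).
\]
For $K\in\M(\Gamma,T)$, define $\partial_K$ by the same formulas with $t\in T$ in
place of $g$.
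\end{defn}

These formulas assign to each arrow $(t,g)=e_tp_g$ or $(g,t)=q_ge_t$ a
combination of paths with the same endpoints, and the Leibniz rule extends this
to paths. A given path occurs only in the images of the finitely many paths
obtained from it by shortening a segment to an arrow. So $\partial_M$ exists and
is unique. It determines $M$.

\begin{lem}\label{lem:comm}
For $M,N\in\M$, we have $\partial_MN=D_MN$ and
$[\partial_M,\partial_N]=\partial_{\ari(M,N)}$.
\end{lem}

\begin{proof}
From $y_g=p_gq_g$ we get $\partial_My_g=[y_g,gM]$. Multiplying by $e_t$ on the
left and $e_{t+u}$ on the right, and summing over $t$, gives
$\partial_M\binom ug=D_M\binom ug$. This proves the first claim. It follows that
\[
\partial_M\partial_Nq_g=q_g\cdot g(D_MN+MN),\qquad
\partial_M\partial_Np_g=-g(D_MN-NM)\cdot p_g .
\]
Antisymmetrizing in $M$ and $N$ gives the second claim.
\end{proof}

\begin{prop}\label{prop:key}
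Let $M\in\M(T,\Gamma)$ and $K\in\M(\Gamma,T)$. Then $\partial_M=-\partial_K$ if
and only if $K=M^\vee$ and $M$ is push-invariant.
\end{prop}

\begin{proof}
Write $K=N^\vee$. Take a path $W$ as in \eqref{eq:W}, and put
$W'=(g_1,t_1,\dots,g_{m+1},t_0)$. The images of arrows under either derivation
involve only paths of these two shapes. By definition,
\begin{align*}
\partial_M(t_0,g_{m+1})&=-e_{t_0}(g_{m+1}M)p_{g_{m+1}},&
\partial_M(g_1,t_0)&=q_{g_1}(g_1M)e_{t_0},\\
-\partial_K(t_0,g_{m+1})&=-q_{t_0}(t_0K)e_{g_{m+1}},&
-\partial_K(g_1,t_0)&=e_{g_1}(t_0K)p_{t_0}.
\end{align*}
By \eqref{eq:Z}, the coefficients of $W$ in the left column and of $W'$ in the
right column are
\begin{equation}\label{eq:table}
\begin{array}{r|cc}
 & W & W'\\ \hline
\partial_M & -Z_M(W) & Z_M(\rho W)\\
-\partial_K & -Z_N(W) & Z_N(W).
\end{array}
\end{equation}
The first column says $N=M$. The second then says that $M$ is push-invariant.
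\end{proof}

\begin{thm}\label{thm:Lie}
\begin{enumerate}
\item The space $\M$ is a Lie algebra under $\ari$. The alternal moulds and the
pus-neutral moulds each form a Lie subalgebra.
\item The push-invariant moulds form a Lie subalgebra, on which
\[
\ari(M,N)^\vee=-\ari(M^\vee,N^\vee).
\]
\item The space $\M_{\pp}$ is a Lie subalgebra. So is the space of
push-invariant $M$ such that $M$ and $M^\vee$ are alternal.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:comm}, the injection $M\mapsto\partial_M$ turns $\ari$
into a commutator. If $M$ is alternal, then so is $D_M\binom ug=[y_g,gM]_u$.
Both subspaces are therefore closed by Lemma \ref{lem:series}(1).

(2) For push-invariant $M$ and $N$, Lemma \ref{lem:comm} and
Proposition \ref{prop:key} give
\[
\partial_{\ari(M,N)}=[\partial_M,\partial_N]
=[\partial_{M^\vee},\partial_{N^\vee}]=\partial_{\ari(M^\vee,N^\vee)}.
\]
Apply Proposition \ref{prop:key} again, with $K=-\ari(M^\vee,N^\vee)$.

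(3) Combine (2) with (1) for $\M(T,\Gamma)$ and $\M(\Gamma,T)$.
\end{proof}

\section{Kashiwara-Vergne Lie algebra}\label{sec:KV}

We recall $\lkrv(\Gamma)_\bb$, place it in the path algebra, and prove
Theorem \ref{thm:main}(a). In this section $\Gamma$ is finite and $T=k=\Q$.

\subsection{Kashiwara-Vergne bigraded Lie algebra}

Let $\LL\subset\mathbb A=\Q\langle x,y_g;\,g\in\Gamma\rangle$ be the free Lie
algebra on $x$ and the $y_g$. Its component $\LL_{w,d}$ has total degree $w$
(the weight) and degree $d$ in the $y_g$ (the depth). The group $\Gamma$ fixes
$x$ and acts by $gy_h=y_{gh}$. On $\mt=\bigoplus_{w\geqslant d\geqslant1}\LL_{w,d}$,
the \emph{Ihara bracket} is
\[
\{F,F'\}=D_FF'-D_{F'}F+[F,F'],
\]
where $D_F$ is the derivation with $D_Fx=0$ and $D_Fy_g=[y_g,gF]$. It respects
the bigrading.

Let $\pi_Y$ delete the words ending in $x$, and let $\tr$ be the projection to
cyclic words. Let $\q$ be the linear map that replaces the successive indices
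$g_1,g_2,\dots,g_d$ of a word by $g_1,g_2/g_1,\dots,g_d/g_{d-1}$.

\begin{defn}[{\cite[Definitions 2.17, 2.25]{FK}}]
The component $\lkrv(\Gamma)_{w,d}$, for $w>1$ and $d>0$, consists of the
$F\in\LL_{w,d}$ such that
\begin{gather}
[x,G]+\sum_{g\in\Gamma}[y_g,gF]=0\quad\text{for some }G\in\LL_{w,d+1},
\tag{LKV1}\label{LKV1}\\
\tr\,\q\,\pi_Y(F)=0.\tag{LKV2}\label{LKV2}
\end{gather}
For $N\geqslant1$, put $\Gamma^N=\{g^N\mid g\in\Gamma\}$. Let $i_N$ and $m_N$ be
the homomorphisms from $\mathbb A$ to the corresponding algebra for $\Gamma^N$
defined as follows. The map $i_N$ kills $y_g$ for $g\notin\Gamma^N$ and fixes the
other generators, while $m_N(x)=Nx$ and $m_N(y_g)=y_{g^N}$. The subspace
$\lkrvd(\Gamma)_\bb$ of $\lkrv(\Gamma)_\bb$ is defined by $i_NF=m_NF$ for all $N$
dividing $|\Gamma|$.\footnote{In \cite[Definition 2.25]{FK} the condition is
printed for all $N\geqslant1$. We restrict $N$ as is done there for $D(\Gamma)$
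and for moulds. A restriction is necessary, since for $N=|\Gamma|+1$ the
condition reads $F=N^{w-d}F$.}
\end{defn}

\subsection{Reformulation by paths}

Send $1\in\mathbb A$ to $\sum_te_t$, $x$ to $\sum_tt\,e_t$, and $y_g$ to
$p_gq_g$. Then
\begin{equation}\label{eq:mono}
x^{n_0}y_{g_1}x^{n_1}\cdots y_{g_d}x^{n_d}\longmapsto
\sum_{t_0,\dots,t_d}t_0^{n_0}\cdots t_d^{n_d}\,(t_0,g_1,t_1,\dots,g_d,t_d).
\end{equation}
This map is injective, and we regard $\mathbb A$ as contained in $\PP$. For a
mould $M$ we have
\begin{equation}\label{eq:adx}
[M,x]=\sum_uu\,M_u .
\end{equation}

A superscript $\pol$ will indicate the moulds with finitely many nonzero depths
whose coefficients are polynomial functions of the upper entries. Their weight
is the depth plus the degree. By \eqref{eq:flex} and Remark \ref{rem:swap},
$\M^{\pol}$ and its subspaces are those of $\ARI(\Gamma)^{\pol}$ in \cite{FK}.

\begin{lem}\label{lem:mt}
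Inside $\PP$ we have $\mt=\M_{\al}^{\pol}$, with the same bigrading, and the
Ihara bracket is $\ari$.
\end{lem}

\begin{proof}
Put $C_{n,g}=(-\mathrm{ad}\,x)^ny_g$. By \eqref{eq:adx},
$C_{n,g}=\sum_uu^n\binom ug$. So $C_{n_1,g_1}\cdots C_{n_d,g_d}$ is the mould
equal to $u_1^{n_1}\cdots u_d^{n_d}$ on the lower row $(g_1,\dots,g_d)$, and to
zero on other rows. These products form a basis of $\M^{\pol}$. Comparing
monomials in the $u_i$, we see that an element of $\M^{\pol}$ is alternal exactly
when it is alternal as a polynomial in the letters $C_{n,g}$. By Ree's theorem,
$\M_{\al}^{\pol}$ is thus the Lie algebra generated by the $C_{n,g}$. This Lie
algebra contains the $y_g$ and is stable under $\mathrm{ad}\,x$, so it is $\mt$.

Finally, $\partial_F$ kills $x$ and sends $y_g$ to $[y_g,gF]$. So both meanings
of $D_F$ are restrictions of $\partial_F$.
\end{proof}

For trivial $\Gamma$, the first half of the next proof is a form of
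\cite[Theorem 2.1]{Sch12}.

\begin{thm}\label{thm:lkrv}
We have $\lkrv(\Gamma)_\bb=\M_{\pp}\cap\M_{\al}^{\pol}$. This space and
$\lkrvd(\Gamma)_\bb$ are bigraded Lie subalgebras of $\mt$.
\end{thm}

\begin{proof}
The conditions on the right are homogeneous and force depth at least two. So it
suffices to consider $F\in\LL_{w,d}$ with $w>1$ and $d>0$.

Put $H=\sum_g[y_g,gF]$. The coefficient in $H$ of the closed path
$(t_0,g_1,\dots,t_d,g_{d+1},t_0)$ is $Z_F(\rho W)-Z_F(W)$. Hence $F$ is
push-invariant exactly when the polynomials of the mould $H$ vanish on
$u_1+\dots+u_{d+1}=0$, that is, are divisible by $u_1+\dots+u_{d+1}$. This factor
is symmetric, so the quotient $G$ is again alternal, and lies in $\LL_{w,d+1}$ by
Lemma \ref{lem:mt}. By \eqref{eq:adx}, the equation $H=(u_1+\dots+u_{d+1})G$ is
$H=[G,x]$. Thus \eqref{LKV1} is equivalent to push-invariance.

Assume this condition. Let $c(n,h)$ be the coefficient of
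$x^{n_1}y_{h_1}\cdots x^{n_d}y_{h_d}$ in $\q\,\pi_Y(F)$. By \eqref{eq:mono},
push-invariance and \eqref{eq:Z},
\begin{align*}
\sum_nc(n,h)\,t_1^{n_1}\cdots t_d^{n_d}
&=Z_F(t_1,h_1,t_2,h_1h_2,\dots,t_d,h_1\cdots h_d,0,1)\\
&=Z_F(0,1,t_1,h_1,\dots,t_d,h_1\cdots h_d)
=F^\vee\binom{h_1,\dots,h_d}{t_1,\dots,t_d}.
\end{align*}
Two words ending in letters $y_h$ give the same cyclic word exactly when their
sequences of blocks $x^ny_h$ differ by a rotation. So \eqref{LKV2} says that the
sum of $c$ over the rotations of any such sequence is zero. By the last display,
this is the pus-neutrality of $F^\vee$.

This proves the equality, and $\lkrv(\Gamma)_\bb$ is a Lie subalgebra by
Theorem \ref{thm:Lie} and Lemma \ref{lem:mt}. For $\phi=i_N$ or $m_N$, we have
$\phi\circ D_F=D_{\phi F}\circ\phi$ on generators. Indeed, $i_N(gF)=g\,i_NF$ for
$g\in\Gamma^N$, and $m_N(gF)=g^Nm_NF$ for all $g$. So both maps respect the Ihara
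bracket, and they agree on a Lie subalgebra.
\end{proof}

\section{Dihedral Lie algebra}\label{sec:dihedral}

We recall Goncharov's definitions in depth at least two, translate them into
moulds, and prove Theorem \ref{thm:main}(b). We keep $\Gamma$ finite and
$T=k=\Q$, except in Proposition \ref{prop:cyc} and Theorem \ref{thm:incl}.

\subsection{Dihedral bigraded Lie algebra}

For $w\geqslant m\geqslant2$, consider families
\[
Z(g_1:\dots:g_{m+1}\mid t_1:\dots:t_{m+1})\in\Q[t_1,\dots,t_{m+1}]
\qquad(g_i\in\Gamma)
\]
of homogeneous polynomials of degree $w-m$. They are required to be unchanged by
a common translation of the $t_i$, and by a common multiplication of the $g_i$.

\begin{defn}[{\cite[\S4]{G}, \cite[\S3.1]{FK}}]
The space $\DD(\Gamma)_{w,m}$ consists of the families satisfying the
\emph{double shuffle relations}
\begin{gather}
\sum_\sigma Z(g_{\sigma(1)}:\dots:g_{\sigma(m)}:1\mid
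u_{\sigma(1)}:u_{\sigma(1)}+u_{\sigma(2)}:\dots:u_1+\dots+u_m:0)=0,
\label{eq:sh}\\
\sum_\sigma Z(1:h_{\sigma(1)}:h_{\sigma(1)}h_{\sigma(2)}:\dots:h_1\cdots h_m\mid
t_{\sigma(1)}:\dots:t_{\sigma(m)}:0)=0
\label{eq:har}
\end{gather}
for $0<r<m$. Here $(\sigma(1),\dots,\sigma(m))$ runs over the shuffles of
$(1,\dots,r)$ and $(r+1,\dots,m)$. The subspace $D(\Gamma)_{w,m}$ is defined by
the \emph{distribution relations}
\begin{equation}\label{eq:dist}
Z(g_1:\dots:g_{m+1}\mid t_1:\dots:t_{m+1})
=\frac1{|\Gamma_N|}\sum_{h_i^N=g_i}Z(h_1:\dots:h_{m+1}\mid Nt_1:\dots:Nt_{m+1})
\end{equation}
for all $N\in\Z$ dividing $|\Gamma|$ and all $g_i\in\Gamma^N$, where $\Gamma_N$ is
the $N$-torsion subgroup.
\end{defn}

In \cite{FK}, elements of $\DD(\Gamma)_{w,m}$ are also required to be
\emph{cyclic}, that is, invariant under simultaneous rotation of the $g_i$ and
the $t_i$. This is automatic by Proposition \ref{prop:cyc} below.

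A cyclic family is a function on oriented polygons $W$ with successive vertices
$g_1,t_1,\dots,g_{m+1},t_{m+1}$. A \emph{diagonal} of $W$ is a pair $(g_i,t_j)$
of non-adjacent vertices. It cuts $W$ into the polygon $W_{g_it_j}$, which runs
from $g_i$ to $t_j$, and the polygon $W_{t_jg_i}$, which runs from $t_j$ to
$g_i$. \emph{Goncharov's bracket}, dual to the cobracket of \cite[(80)]{G}, is
\begin{equation}\label{eq:Gon}
[Z,Z'](W)=\sum_{\text{diagonals }(g,t)}
\bigl(Z(W_{gt})\,Z'(W_{tg})-Z'(W_{gt})\,Z(W_{tg})\bigr).
\end{equation}

\subsection{Reformulation by paths}

Families $Z$ correspond bijectively to moulds $M\in\M^{\pol}$ of weight $w$ and
depth $m$, by
\[
Z(g_1:\dots:g_{m+1}\mid t_1:\dots:t_m:t_0)=Z_M(t_0,g_1,t_1,\dots,t_m,g_{m+1}).
\]
Cyclic families correspond to push-invariant moulds. By \eqref{eq:Z}, the
relations \eqref{eq:sh} and \eqref{eq:har} are the alternality of $M$ and of
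$M^\vee$. We thus have a bigraded linear isomorphism
\begin{equation}\label{eq:DD}
\Fil\DD(\Gamma)_\bb\simeq\Fil\M_{\alal}^{\pol}.
\end{equation}

\begin{prop}\label{prop:diag}
If $M$ and $N$ are push-invariant, then $Z_{\ari(M,N)}=[Z_M,Z_N]$.
\end{prop}

\begin{proof}
Regard $Z_M$ as the element $\sum_WZ_M(W)\,W$ of $\PP$, and put $p=\sum_gp_g$.
Then $\partial_Mp=-Z_M$. Evaluating the commutator of Lemma \ref{lem:comm} on $p$
gives
\[
Z_{\ari(M,N)}=\partial_MZ_N-\partial_NZ_M .
\]
By \eqref{eq:table}, $\partial_M$ replaces an arrow by the sum of the longer
paths with the same endpoints, each weighted by the value of $\pm Z_M$ on the
polygon that it forms. The sign is $+$ for an arrow $(g,t)$ and $-$ for an arrow
$(t,g)$. By the Leibniz rule, the coefficient of $W$ in $\partial_MZ_N$ therefore
has one term for each diagonal $(g,t)$. This term is $Z_M(W_{gt})Z_N(W_{tg})$ if
$g$ precedes $t$ in the path $W$, and $-Z_M(W_{tg})Z_N(W_{gt})$ otherwise. In
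either case, antisymmetrizing in $M$ and $N$ gives the summand of \eqref{eq:Gon}.
\end{proof}

\subsection{Embedding}

The next two statements hold for arbitrary $k$, $T$ and $\Gamma$, as in
\S\ref{sec:prep}.

\begin{prop}\label{prop:cyc}
Let $M$ be a mould of depth $m\geqslant2$ such that $M$ and $M^\vee$ are
alternal. Then $M=M^-$, and $M$ is push-invariant.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:series}(2) first to $M^\vee$ and then to $M$. By
\eqref{eq:Z},
\begin{equation}\label{eq:refl}
\begin{split}
Z_M(W)&=(-1)^{m-1}Z_M(t_0,g_{m+1}^{-1},t_m,\dots,g_2^{-1},t_1,g_1^{-1})\\
&=Z_M(-t_1,g_2^{-1},\dots,-t_m,g_{m+1}^{-1},-t_0,g_1^{-1})=Z_{M^-}(\rho W).
\end{split}
\end{equation}
In other words, $(g_{m+1}M)(a_1\cdots a_m)=(g_1M^-)(a_2\cdots a_{m+1})$ for all
letters $a_i=\binom{u_i}{g_i}$ with $u_1+\dots+u_{m+1}=0$. This is the identity
of series
\[
\sum_{u,g}(gM)_{-u}\binom ug=\sum_{u,g}\binom ug(gM^-)_{-u}.
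\]
Lemma \ref{lem:series}(4) gives $(gM)_{-u}=(gM^-)_{-u}$ for all $u$ and $g$. So
$M=M^-$, and \eqref{eq:refl} becomes push-invariance.
\end{proof}

\begin{thm}\label{thm:incl}
The space $\M_{\alal}$ is a Lie subalgebra of $\M$, and $\Fil\M_{\alal}$ is a Lie
subalgebra of $\M_{\pp}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:cyc} in each depth $m\geqslant2$. It shows that
$\M_{\alal}$ is the space of push-invariant $M$ with $M$ and $M^\vee$ alternal.
This is a Lie subalgebra by Theorem \ref{thm:Lie}(3). So is its part $\Fil$,
because $\ari$ adds depths. For $M$ in that part, $M^\vee$ is pus-neutral by
Lemma \ref{lem:series}(3).
\end{proof}

We return to finite $\Gamma$ and $T=k=\Q$. For $Z\in\DD(\Gamma)_{w,m}$, let
$F_Z\in\mathbb A$ be obtained from
\[
\sum_{g_1,\dots,g_m}Z(g_1:\dots:g_m:1\mid t_1:\dots:t_m:t_0)
\]
by replacing $t_0^{n_0}\cdots t_m^{n_m}$, in the term of index $(g_1,\dots,g_m)$,
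by $x^{n_0}y_{g_1}x^{n_1}\cdots y_{g_m}x^{n_m}$.

\begin{cor}\label{cor:emb}
The space $\Fil\DD(\Gamma)_\bb$ is a Lie algebra under \eqref{eq:Gon}, and
$Z\mapsto F_Z$ embeds it into $\lkrv(\Gamma)_\bb$ as a bigraded Lie algebra. The
inverse image of $\lkrvd(\Gamma)_\bb$ is $\Fil D(\Gamma)_\bb$, which is therefore
a Lie subalgebra.
\end{cor}

\begin{proof}
By \eqref{eq:mono}, $F_Z$ is the mould corresponding to $Z$ under \eqref{eq:DD}.
By Theorems \ref{thm:incl} and \ref{thm:lkrv}, these moulds form a Lie subalgebra
of $\lkrv(\Gamma)_\bb$. By Proposition \ref{prop:diag}, its bracket is
\eqref{eq:Gon}.

It remains to compare the distribution relations. Since $F_Z=F_Z^-$ by
Proposition \ref{prop:cyc}, the relations \eqref{eq:dist} for $N$ and $-N$ are
equivalent. So let $N>0$. Both sides of \eqref{eq:dist} are unchanged when all
$g_i$ are multiplied by an element of $\Gamma^N$, so we may take $g_{m+1}=1$.
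Then each $h_{m+1}\in\Gamma_N$ makes the same contribution, as one sees by
dividing all $h_i$ by $h_{m+1}$. The relation becomes
\[
Z_{F_Z}(t_0,g_1,\dots,g_m,t_m,1)
=\sum_{h_i^N=g_i}Z_{F_Z}(Nt_0,h_1,\dots,h_m,Nt_m,1).
\]
By \eqref{eq:mono}, this is $i_NF_Z=m_NF_Z$.
\end{proof}

\begin{rem}
The identification of Lie polynomials with moulds in \cite{FK} differs from ours
by the automorphism $F\mapsto(-1)^wF(x,(y_{g^{-1}})_g)$ of $\mt$. It preserves
$\lkrv(\Gamma)_\bb$ and $\lkrvd(\Gamma)_\bb$. Up to this automorphism,
Corollary \ref{cor:emb} gives the embeddings constructed there.
\end{rem}

\appendix
\section{Moulds with values in rational functions}\label{app}

We deduce Theorem \ref{thm:main}(c). An element $M$ of $\ARI(\Gamma)$ is a
collection of rational functions
$M\binom{x_1,\dots,x_m}{g_1,\dots,g_m}\in\Q(x_1,\dots,x_m)$ for $m\geqslant1$ and
$g_i\in\Gamma$. The bracket, the dual and the subspaces of $\ARI(\Gamma)$ are
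defined by the formulas of \S\ref{ss:moulds}.

Take $k=\Q(x_1,x_2,\dots)$ and $T=\bigoplus_i\Z x_i\subset k$. Call a word
\emph{generic} if its entries in $T$ are linearly independent. They are then
algebraically independent, so $M$ can be evaluated on generic words. Extending
by zero to the other words gives $\widetilde M\in\M(T,\Gamma)$.

Permutations of letters, the push, the dual and $M\mapsto M^-$ all change the
entries in $T$ by elements of $\mathrm{GL}_m(\Z)$. They therefore preserve
genericity. Hence $M$ lies in $\ARI(\Gamma)_{\alal}$ or $\ARI(\Gamma)_{\pp}$ if
and only if $\widetilde M$ lies in the corresponding subspace of $\M$. Moreover,
by \eqref{eq:flex}, the value of a bracket on a generic word involves only values
on generic words. So $\ari(\widetilde M,\widetilde N)$ agrees with $\ari(M,N)$ on
generic words, and likewise for iterated brackets.

The Jacobi identity in $\ARI(\Gamma)$, and each condition defining the two
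subspaces, is an identity among values on generic words. Theorems \ref{thm:Lie}
and \ref{thm:incl} supply these identities. Thus $\ARI(\Gamma)_{\pp}$ and
$\ARI(\Gamma)_{\alal}$ are Lie algebras, and the former contains
$\Fil\ARI(\Gamma)_{\alal}$ as a Lie subalgebra. \qed

\end{document}
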